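# Indirect detection of a subdominant dark matter component without thermalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the present annihilation rate of WIMPs captured by the Sun or the Earth without assuming that they thermalize. For arbitrary scattering after capture, we prove that the rate is at most the capture rate, and at least the usual $\tanh^2$ value, evaluated with the volume that confines the orbits, divided by the square of a logarithm. If the orbits are fixed soon after capture, the loss is only a factor of about 2.5. For a thermal relic with a given capture rate, the guaranteed signal grows as the halo fraction decreases, so a null neutrino search bounds the fraction from below. For an inelastic 1.08 TeV WIMP with a splitting beyond the reach of xenon, the guaranteed signal can exceed the present IceCube limit down to a halo fraction of $3\times10^{-4}$, whether or not elastic scattering cools the captured particles.

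---

We ask how small a share of the dark halo a WIMP can have and still be seen in neutrinos from the Sun, if we do not know how the captured particles settle. Duda, Gelmini, Gondolo, Edsjö and Silk [1] found in a scan of supersymmetric models that the signal can stay above a projected threshold down to halo fractions of about 1%, because a larger scattering cross section compensates for a smaller density. They expected no overcompensation in the Sun, and they left open whether a detected particle could be recognized as dominant or subdominant. Baum et al. [2] extended the scaling to generic thermal relics. Pospelov and Ray [3] reached fractions of $10^{-4}$ and below for strongly interacting particles. All these works take the captured particles to be thermalized.

Thermalization can fail, most clearly for inelastic dark matter, whose cooling stops at a kinematic threshold [4]. The distribution of orbits has been evolved numerically, for inelastic scattering with annihilation left out of the evolution [5], and recently for elastic scattering [6]. Current limits on inelastic models either assume thermalization [7], or insert a stall volume [8,9] or the solar volume [10] into a formula derived for a population of fixed shape. We know of no bound on the present signal that holds for the full nonlinear evolution. Here we derive one and apply it to subdominant components.

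As in Ref. [1], we take the local and cosmic fractions to be equal. We consider a self-conjugate thermal relic with a velocity-independent annihilation cross section $b\equiv\langle\sigma_a v\rangle$, so that

$$
f=\frac{\rho_\chi}{\rho_{\rm local}}=\frac{\Omega_\chi}{\Omega_{CDM}},\qquad b\simeq\frac{b_0}{f},\qquad b_0=2\times10^{-26}\ {\rm cm^3/s}. \tag{1}
$$

For a population of fixed shape and effective volume $V$, fed at a rate $C$ for a time $t$, the annihilation rate is [11]

$$
\Gamma=\frac C2\tanh^2x,\qquad x=t\sqrt{Cb/V}. \tag{2}
$$

If the shape is not fixed, Eq. (2) can be badly wrong. Let a small part $\varepsilon$ of the captures fall into a tiny region, while the rest fill a separate large volume with $x\ll1$. The effective volume of the whole population is then tiny, and Eq. (2) gives $2\Gamma/C\simeq1$. The true value is about $\varepsilon+x^2$. Nor is it enough to observe that concentrating the particles speeds up annihilation, since faster annihilation in the past leaves fewer particles today.

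We therefore follow the orbits. Divide them into any finite number of classes $\alpha$, with normalized spatial densities $p_\alpha(\mathbf r)$, capture rates $C_\alpha$, and scattering rates $q_{\alpha\beta}\ge0$ from $\alpha$ to $\beta$. The rates are constant in time and otherwise arbitrary. The populations vanish at time $s=0$ and obey [5]

$$
\dot N_\alpha=C_\alpha+\sum_\beta\left(q_{\beta\alpha}N_\beta-q_{\alpha\beta}N_\alpha\right)-\kappa_\alpha N_\alpha , \tag{3}
$$

where

$$
\kappa_\alpha=\sum_\beta K_{\alpha\beta}N_\beta,\qquad K_{\alpha\beta}=b\int p_\alpha p_\beta\,d^3r .
$$

The matrix $K$ is symmetric and positive semidefinite, and its entries are nonnegative. We drop classes that are never populated. We write $C=\sum C_\alpha$, $N=\sum N_\alpha$, $n=\sum N_\alpha p_\alpha$ and $\|g\|^2=\int g^2d^3r$. Then $2\Gamma=b\|n\|^2$ and $\dot N=C-2\Gamma$.

From now on $V$ is the volume of any chosen region, and $x$ is defined with this $V$. Let $\zeta$ be an upper bound on the fraction of the captured particles that would lie outside the region at time $t$ if there were no annihilation. Let $V_{\min}$ be a resolution volume, such that $\|p_\alpha\|^2\le1/V_{\min}$ for every class. Our main result is that every solution of Eq. (3) satisfies, at time $t$,

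$$
\boxed{\ \frac C2\left[\frac{(1-\zeta)\,x}{1+\Lambda x}\right]^2\le\Gamma\le C\ } \tag{4}
$$

with

$$
\Lambda=2+\ln\frac{x_*}{2},\qquad x_*=\max\left(2,\ t\sqrt{Cb/V_{\min}}\right).
$$

The scattering rates enter only through $\zeta$, and the resolution only through a logarithm.

A sharper bound holds when scatterings are few. Let $j$ be the number of transitions between classes up to time $t$, divided by $Ct$. Then $a=2\Gamma/C$ satisfies

$$
(1-a)^2\le\nu\left(1+j+\frac{1-\nu}{3}\right),\qquad \nu=\min\left(1,\ \zeta+\frac{\sqrt a}{x}\right). \tag{5}
$$

Processes treated as instantaneous are absorbed into $C_\alpha$ and do not count in $j$. Thus $j=0$ covers prompt thermalization, prompt stalling on arbitrary orbits, and any mixture of the two.

We prove Eq. (4) in four steps. The idea is to bound the density by a time-independent envelope, and to show that enough particles survive even against that envelope.

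First, the derivatives $y_\alpha=\dot N_\alpha$ obey

$$
\dot y_\alpha=\sum_\beta\left(q_{\beta\alpha}y_\beta-q_{\alpha\beta}y_\alpha\right)-\kappa_\alpha y_\alpha-N_\alpha\sum_\beta K_{\alpha\beta}y_\beta,\qquad y_\alpha(0)=C_\alpha. \tag{6}
$$

The scattering terms cannot increase $\sum|y_\alpha|$. The next term lowers it at the rate $\sum\kappa_\alpha|y_\alpha|$. The last raises it at most at the rate $\sum N_\alpha K_{\alpha\beta}|y_\beta|$, which is the same quantity because $K$ is symmetric. Hence $\sum|y_\alpha|\le C$ at all times. This gives $|C-2\Gamma|\le C$, which is the upper bound in Eq. (4), and also

$$
\|\dot n\|\le C/\sqrt{V_{\min}}. \tag{7}
$$

Second, we compare the solution with its time translate $N'_\alpha(s)=N_\alpha(s+h)$, $h>0$. We use the relative entropy, as is done for competition equations with positive kernels [12]:

$$
D=\sum_\alpha\left(N_\alpha\ln z_\alpha-N_\alpha+N'_\alpha\right)\ge0,\qquad z_\alpha=N_\alpha/N'_\alpha .
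$$

With $\psi(z)=z-1-\ln z\ge0$, Eq. (3) gives

$$
\dot D=-\sum_\alpha C_\alpha\psi(z_\alpha)-\sum_{\alpha\beta}q_{\alpha\beta}N_\alpha\,\psi(z_\beta/z_\alpha)-\sum_\alpha\left[\kappa_\alpha N_\alpha\ln z_\alpha+\kappa'_\alpha(N'_\alpha-N_\alpha)\right].
$$

Since $N_\alpha\ln z_\alpha\ge N_\alpha-N'_\alpha$, the last sum is at least $\sum(\kappa_\alpha-\kappa'_\alpha)(N_\alpha-N'_\alpha)=b\|n-n'\|^2$. Initially $D=N(h)$, so $b\int_0^\infty\|n'-n\|^2ds\le N(h)$. Set $n=0$ for $s<0$. The interval $-h<s<0$ then contributes $\int_0^h2\Gamma\,ds=Ch-N(h)$, and altogether

$$
b\int_{-\infty}^{\infty}\|n(s+h)-n(s)\|^2\,ds\le Ch . \tag{8}
$$

Third, we bound the envelope $\hat n(\mathbf r)=\sup_{s\le t}n(\mathbf r,s)$. We sum over time scales, in the manner of the Rademacher–Menshov maximal inequality. Put $\phi=\sqrt{b/C}\,n$, and for any function $g(\mathbf r,s)$ define

$$
g_\lambda(s)=\int_0^\infty\lambda e^{-\lambda h}g(s-h)\,dh,\qquad [g]=\Big\|\sup_{s\le t}|g|\Big\| .
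$$

The Cauchy–Schwarz inequality in $h$ gives

$$
[g_\lambda]^2\le\frac\lambda2\int_{-\infty}^t\|g\|^2ds. \tag{9}
$$

We apply this to $\phi$, $\phi-\phi_\lambda$ and $\dot\phi$, for which

$$
\int_0^t\|\phi\|^2ds\le t,\qquad \int\|\phi-\phi_\lambda\|^2ds\le\frac1{2\lambda},\qquad \int_0^t\|\dot\phi\|^2ds\le\frac{x_*^2}{t}. \tag{10}
$$

The first inequality says that no more particles annihilate than are captured. The third follows from Eq. (7). The second follows from Eq. (8), Parseval's theorem, and the identity

$$
\frac{\omega^2}{\omega^2+\lambda^2}=\frac12\int_0^\infty\lambda e^{-\lambda h}\,|e^{i\omega h}-1|^2\,dh .
$$

Now $\lambda\,\partial_\lambda\phi_\lambda=(\phi-\phi_\lambda)_\lambda$ and $\phi-\phi_\lambda=(\dot\phi)_\lambda/\lambda$. Therefore, for $\lambda_1\le\lambda_2$,

$$
\phi=\phi_{\lambda_1}+\int_{\lambda_1}^{\lambda_2}(\phi-\phi_\lambda)_\lambda\,\frac{d\lambda}{\lambda}+\frac{(\dot\phi)_{\lambda_2}}{\lambda_2}.
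$$

The triangle inequality and Eqs. (9) and (10) give

$$
[\phi]\le\sqrt{\frac{\lambda_1t}{2}}+\frac12\ln\frac{\lambda_2}{\lambda_1}+\frac{x_*}{\sqrt{2\lambda_2t}} .
$$

For $\lambda_1=2/t$ and $\lambda_2=x_*^2/2t$ the right side equals $\Lambda$. Thus

$$
b\|\hat n\|^2\le\Lambda^2C . \tag{11}
$$

Fourth, let $M_\alpha$ solve the linear equation obtained from Eq. (3) by replacing $\kappa_\alpha$ with the constant $\hat\kappa_\alpha=b\int p_\alpha\hat n\,d^3r$. Since $\hat\kappa_\alpha\ge\kappa_\alpha(s)$ for $s\le t$, we have $M_\alpha\le N_\alpha$ there. Each $M_\alpha$ is nondecreasing, because $\dot M_\alpha$ solves a positivity-preserving linear equation with initial value $C_\alpha\ge0$. The density $m=\sum M_\alpha p_\alpha$ therefore satisfies $m(s)\le m(t)\le n(t)$.

By Eq. (11), this auxiliary population loses particles at a rate $b\int\hat n\,m\,d^3r\le\Lambda\sqrt{2C\,\Gamma(t)}$. At time $t$ at most $\zeta Ct$ of its particles lie outside the chosen region, and at most $\sqrt V\|n(t)\|$ lie inside. Hence

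$$
Ct-\Lambda t\sqrt{2C\Gamma}\le\zeta Ct+\sqrt{2\Gamma V/b}.
$$

Dividing by $Ct$ gives $1-\zeta\le\sqrt a\,(\Lambda+1/x)$, which is the lower bound in Eq. (4).

To prove Eq. (5) we adapt the Fisher information argument behind kinetic uncertainty relations [13]. Let $g_\alpha=s\dot N_\alpha/N_\alpha$ and $J=\sum N_\alpha g_\alpha^2$. Each $N_\alpha$ starts as a power of $s$, so $J(0)=0$. With $\Delta_{\alpha\beta}=g_\beta-g_\alpha$, Eqs. (3) and (6) give

$$
\dot J=\sum_\alpha C_\alpha(2g_\alpha-g_\alpha^2)+\sum_{\alpha\beta}q_{\alpha\beta}N_\alpha(2\Delta_{\alpha\beta}-\Delta_{\alpha\beta}^2)-\sum_{\alpha\beta}K_{\alpha\beta}N_\alpha N_\beta\,(2g_\alpha+g_\alpha^2+2g_\alpha g_\beta).
$$

The first sum is at most $C$, and the second is at most the total transition rate. Because $K$ is symmetric with nonnegative entries, replacing $g_\alpha^2$ by $g_\alpha g_\beta$ can only lower the third sum. That sum is therefore at least

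$$
3\sum_{\alpha\beta}K_{\alpha\beta}N_\alpha N_\beta\left(g_\alpha+\tfrac13\right)\left(g_\beta+\tfrac13\right)-\frac{2\Gamma}3\ \ge\ -\frac{2\Gamma}{3},
$$

where we used that $K$ is positive semidefinite. Integration gives $J\le Ct(1+j)+(Ct-N)/3$. By the Cauchy–Schwarz inequality,

$$
t^2(C-2\Gamma)^2=\Big(\sum N_\alpha g_\alpha\Big)^2\le NJ .
$$

This is Eq. (5) with $N/Ct$ in place of $\nu$. Its right side increases with $N/Ct$ on $[0,1]$. Counting particles inside and outside the region as before gives $N/Ct\le\nu$, which completes the proof.

A single class that fills $V$ uniformly realizes Eq. (2), so no general lower bound can exceed $(C/2)\tanh^2x$. For $\zeta=0$, Eq. (4) is always within a factor $(1+\Lambda)^2$ of this value, and tends to it as $\Lambda x\to0$. For $j=\zeta=0$, Eq. (5) tends to it both as $x\to0$ and as $x\to\infty$. At $x=0.5,\ 1,\ 1.5,\ 2,\ 3$ it gives $a\ge0.12,\ 0.24,\ 0.32,\ 0.38,\ 0.46$, against $\tanh^2x=0.21,\ 0.58,\ 0.82,\ 0.93,\ 0.99$.

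We now return to the halo fraction. By Eq. (1),

$$
x^2=\frac{b_0\,C\,t^2}{fV}. \tag{12}
$$

At fixed scattering cross section $\sigma_s$ we have $C\propto f$, so $x$ is constant and the bounds are linear in $f$. If instead $\sigma_s$ compensates the density, $C$ is constant and $x^2\propto1/f$. The guaranteed signal then grows as $f$ decreases, as $1/f$ while $x$ is small. Overcompensation, found in Ref. [1] for the Earth, thus also occurs in the Sun when the particles stay on extended orbits.

As a concrete case we take a WIMP of mass $m_\chi=1.08$ TeV that scatters into a state heavier by $\delta=400$ keV. The heavier state decays back promptly with negligible recoil. This splitting is above the xenon ceiling of 368 keV quoted in Ref. [8]. We assume equal couplings to protons and neutrons, with nucleon cross section $\sigma_n$. We also allow an unknown elastic interaction, slow compared with the inelastic one. In the kinematics we treat the nuclei as being at rest. Solar inputs are rounded values from the standard solar model [14], and $t=1.44\times10^{17}$ s.

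We first find a region that confines the orbits, keeping their angular momentum. For a nucleus of mass $m_A$, put

$$
\epsilon=\frac{m_A}{m_\chi+m_A},\qquad u_c=\sqrt{\frac{2\delta}{m_\chi}}=258\ {\rm km/s}.
$$

The threshold speed is $w_A=u_c/\sqrt\epsilon$. It equals 1203 km/s for iron, 662 km/s for lead and 625 km/s for uranium. A scattering changes the velocity from $\mathbf w$ to

$$
\mathbf w'=(1-\epsilon)\mathbf w+\epsilon\sqrt{w^2-w_A^2}\;\hat{\mathbf e},
$$

where $\hat{\mathbf e}$ is a unit vector. A bound particle has $w^2\le v_e^2(r)\le2GM_\odot/r$, with $v_e$ the escape speed. It follows that $r\sqrt{w^2-w_A^2}\le GM_\odot/w_A$. The angular momentum per unit mass thus obeys

$$
L'\le(1-\epsilon)L+\epsilon L_2,\qquad L_2=GM_\odot/w_{\rm U}=305\,R_\odot\ {\rm km/s}. \tag{13}
$$

Once $L\le L_2$, this remains true under inelastic scattering on any nucleus.

Let $r_1=L_2/w_{\rm Pb}=0.46R_\odot$, where $v_e\simeq890$ km/s, and let $E$ be the energy per unit mass. An orbit with $L\le L_2$ and $2E>w_{\rm Pb}^2-v_e^2(r_1)$ passes through $r_1$ faster than $w_{\rm Pb}$. The particle therefore keeps scattering, losing at least $\delta$ each time, until its energy falls below this value. It is then confined to

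$$
r\le\frac{2GM_\odot}{v_e^2(r_1)-w_{\rm Pb}^2}\simeq1.08R_\odot,\qquad V=1.8\times10^{33}\ {\rm cm^3}. \tag{14}
$$

Later elastic scattering only lowers the energy further.

Nearly all captures start with $L\le L_2$. Minimizing over $w$ gives $w'\ge u_c\sqrt{m_\chi/m_A-1}$, which is at least 1105 km/s for mass numbers $A\le60$. Capture on these nuclei requires $v_e\ge w'$, so it happens at $r\le0.27R_\odot$, where $L\le rv_e<L_2$. Heavier nuclei number less than 1% of the iron. We estimate the time between scatterings on lead to be of order $10^7\,{\rm yr}\times(10^{-40}\,{\rm cm^2}/\sigma_n)$. We allow generously for both the heavy-nucleus captures and the cooling time by taking $\zeta=0.1$, for $10^{-39}\lesssim\sigma_n/{\rm cm^2}\lesssim10^{-34}$.

For the halo we use $\rho_{\rm local}=0.3$ GeV/cm$^3$ and a Maxwellian with $v_0=v_\odot=220$ km/s. The flux through the solar surface limits the capture rate to $C\le7.5\times10^{26}f\ {\rm s^{-1}}$. We take $V_{\min}=10^{25}$ cm$^3$, about a twentieth of the effective volume of a thermalized population. Then $\Lambda<14$ for every $f$ and $\sigma_n$. Even $V_{\min}=1$ cm$^3$ would raise this only to about 42.

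We also need a lower bound on $C$ that holds at any optical depth. A halo particle with asymptotic speed $u\le u_c$ is captured by any inelastic scattering. Take $r_c=0.15R_\odot$, where $v_e=1260$ km/s, and put $L_1=r_cv_e(r_c)$. Particles with $u\le u_c$ and $L\le L_1$ arrive at the rate $(\rho_\chi/m_\chi)\pi L_1^2\eta$, uniformly in $L^2$ [15]. Here $\eta=2.0\times10^{-8}$ s/cm is the halo average of $\Theta(u_c-u)/u$.

The closest approach of such a particle is at most $r_cL/L_1$. Its path bends toward the center, so the length inside $r_c$ is at least $2r_c\sqrt{1-L^2/L_1^2}$. In this sphere the density exceeds 55 g/cm$^3$, and we take a $^{56}$Fe mass fraction of $1.2\times10^{-3}$. The iron column along a diameter is then at least $1.48\times10^{31}$ cm$^{-2}$.

The cross section on iron is

$$
\frac{d\sigma}{dE_R}=\frac{m_AA^2\sigma_nF^2(E_R)}{2\mu_n^2w^2},
$$

where $\mu_n$ is the WIMP–nucleon reduced mass. Inside $r_c$ the speed lies between 1260 and 1415 km/s, so all recoils from 206 to 705 keV are allowed. Over this range the Helm form factor, with radius 4.36 fm and skin 0.9 fm, gives $\int F^2dE_R>2.1$ keV. Hence $\sigma>8.7\times10^3\sigma_n$, and

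$$
C\ge3.0\times10^{25}f\ {\rm s^{-1}}\int_0^12y\left(1-e^{-\tau y}\right)dy,\qquad \tau=\frac{\sigma_n}{8\times10^{-36}\ {\rm cm^2}}. \tag{15}
$$

Both of our lower bounds on $\Gamma$ increase with $C$ at fixed $\Lambda$ and $\zeta$, so we may use Eq. (15) in them.

We compare with $\Gamma_{\rm lim}=1.5\times10^{19}\ {\rm s^{-1}}$, the limit for annihilation into $W^+W^-$ at this mass that Ref. [8] extracts from ten years of IceCube data [16]. It assumes a central source. Neutrinos produced farther out are on average less absorbed, so its use here is conservative.

For $\sigma_n=3\times10^{-35}$ cm$^2$, Eq. (15) gives $C\ge2.6\times10^{25}f\ {\rm s^{-1}}$, and so $x\ge2.44$. Equation (4) then gives

$$
\Gamma\ge5\times10^{22}f\ {\rm s^{-1}}. \tag{16}
$$

This reaches the IceCube limit for every $f\ge3\times10^{-4}$, whatever the later cooling. If elastic scattering is absent and the inelastic cascade is treated as instantaneous, Eq. (5) with $j=0$ gives $\Gamma\ge4.4\times10^{24}f\ {\rm s^{-1}}$. The signal is then above the limit for all fractions allowed by $s$-wave unitarity, which at this mass requires roughly $f\gtrsim10^{-4}$ [17].

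The table shows the case of compensation, with the capture rate held at $C=2\times10^{22}\ {\rm s^{-1}}$.

| $f$ | $x$ | Minimum $\Gamma$ from Eq. (4), in s$^{-1}$ | Minimum $\Gamma$ from Eq. (5) with $j=0$, in s$^{-1}$ |
|---|---|---|---|
| $1$ | 0.068 | $9.8\times10^{18}$ | $3.6\times10^{19}$ |
| $10^{-1}$ | 0.21 | $2.3\times10^{19}$ | $3.0\times10^{20}$ |
| $10^{-2}$ | 0.68 | $3.3\times10^{19}$ | $1.4\times10^{21}$ |
| $10^{-3}$ | 2.1 | $3.8\times10^{19}$ | $3.3\times10^{21}$ |

This growth bears on the question of which component has been seen. A direct signal, here on a target heavier than xenon, measures $f\sigma_s$. For a given halo and a transparent Sun, it therefore fixes $C$. Combining Eqs. (4) and (12) with a neutrino limit gives

$$
f\ \ge\ \frac{b_0\,C\,t^2}{V}\left[(1-\zeta)\sqrt{\frac{C}{2\Gamma_{\rm lim}}}-\Lambda\right]^2 \tag{17}
$$

whenever the bracket is positive. For the capture rate in the table, the IceCube limit requires $f\ge0.39$. A thermal relic with this capture rate and annihilation channel could not be a small component of the halo, however it settles in the Sun.

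In summary, the annihilation signal of a subdominant component is guaranteed by its capture rate and the volume that confines its orbits. Thermalization is not needed. Equations (4) and (5) are exact consequences of Eq. (3), and they apply equally to the Earth. They assume constant rates and velocity-independent annihilation. We have not determined whether the logarithm in Eq. (4) is necessary.

In our example the guaranteed solar signal stays above an existing limit down to a halo fraction of $3\times10^{-4}$, more than twenty times below the 0.7% of Ref. [1]. That number depends on the stated solar and halo inputs and on our allowance for $\zeta$. It refers to a generic inelastic relic whose cross section is far above that of a neutralino. Equation (17) gives a partial answer to the question left open in Ref. [1]: a direct detection, together with the absence of neutrinos from the Sun, can exclude that the detected particle is a minor component.

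## References

[1] G. Duda, G. Gelmini, P. Gondolo, J. Edsjö and J. Silk, hep-ph/0209266.

[2] S. Baum, L. Visinelli, K. Freese and P. Stengel, arXiv:1611.09665.

[3] M. Pospelov and A. Ray, JCAP 01 (2024) 029, arXiv:2309.10032.

[4] D. Tucker-Smith and N. Weiner, Phys. Rev. D 64 (2001) 043502; S. Nussinov, L.-T. Wang and I. Yavin, arXiv:0905.1333; A. Menon, R. Morris, A. Pierce and N. Weiner, arXiv:0905.1847.

[5] M. Blennow, S. Clementz and J. Herrero-Garcia, arXiv:1802.06880.

[6] Y.-H. Lin, M.-R. Wu and S. Yun, arXiv:2611.16689.

[7] T. T. Q. Nguyen, T. Linden and D. Hooper, arXiv:2609.11833.

[8] M. Pospelov and H. Ramani, arXiv:2609.02775.

[9] K. Freese and D. P. Theodosopoulos, arXiv:2610.03692.

[10] S. Kang, A. Kar and S. Scopel, arXiv:2308.13203.

[11] K. Griest and D. Seckel, Nucl. Phys. B 283 (1987) 681.

[12] P.-E. Jabin and G. Raoul, J. Math. Biol. 63 (2011) 493.

[13] I. Di Terlizzi and M. Baiesi, J. Phys. A 52 (2019) 02LT03; S. Ito and A. Dechant, Phys. Rev. X 10 (2020) 021056. For related inequalities in reaction networks, see K. Yoshimura and S. Ito, arXiv:2005.08444 and arXiv:2104.14748.

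[14] J. N. Bahcall, A. M. Serenelli and S. Basu, Astrophys. J. 621 (2005) L85.

[15] A. Gould, Astrophys. J. 321 (1987) 571.

[16] R. Abbasi et al. (IceCube Collaboration), arXiv:2507.08457.

[17] K. Griest and M. Kamionkowski, Phys. Rev. Lett. 64 (1990) 615.
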